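\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Sup}{\bigvee}
\newcommand{\id}{\mathit{id}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\pc}{\mathbin{\|}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Convolution, Interchange and Weighted Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the correspondence theorem of Cranch,
  Doherty and Struth for relational interchange monoids $X$,
  interchange quantales $Q$ and convolution algebras $Q^X$. It rests
  on one identity: subsets of $X$ carrying a constant weight are
  convolved by composing the subsets and composing the weights. These
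  functions generate $Q^X$ under sups, which lifts all axioms at once.
  They also contain copies of $\pow X$ and $Q$, which gives both
  converses. Associativity and interchange need no calculations of
  their own.
\end{abstract}


\section{Introduction}\label{S:introduction}

Concurrent quantales~\cite{HMSW11} have a sequential composition
$\cdot$ and a parallel composition $\pc$, linked by the law
$(a\pc b)\cdot(c\pc d)\le(a\cdot c)\pc(b\cdot d)$. Many of their
models are algebras $Q^X$ of functions that assign weights in $Q$ to
objects in $X$, such as words, and compose by convolution. The main
theorem of Cranch, Doherty and Struth~\cite[Theorem~5.6]{CDS20}
explains when this construction works. Trivial cases aside, $Q^X$ is
an interchange quantale precisely when $X$ is a relational interchange
monoid and $Q$ an interchange quantale.

Their proof is organised by law and by direction. For interchange,
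nested convolutions are unfolded to lift the law to $Q^X$, and two
lemmas on trees of delta functions lead back to $X$ and to $Q$. Three
further calculations deal with units, and associativity is obtained
from two auxiliary interchange laws
\cite[3.4--3.8, 4.1 and 4.6]{CDS20}. The lifting for a single
composition is due to Dongol, Hayes and Struth~\cite{DHS21}. Later
extensions to modal and higher quantales~\cite{FJSZ21,CMPS23} quote
the interchange correspondence from~\cite{CDS20}. Liftings of this
kind also have categorical treatments, by Day convolution for duoidal
categories~\cite{BS11} and by $n$-fold monoid and comonoid
objects~\cite{CS24}. We know of no other proof of all three directions.

The simplification offered here is to index delta functions by subsets
of $X$ instead of points. The resulting functions $\delta^a_A$ include
the unit, and they are closed under convolution:
\begin{equation*}
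  \delta^a_A\circ\delta^b_B=\delta^{a\circ b}_{A\circ B}
\end{equation*}
for either composition $\circ$. So $\delta$ is a homomorphism
$\pow X\times Q\to Q^X$, and no nested convolution ever has to be
unfolded. Laws pass to $Q^X$ because every function is a sup of
deltas. They pass back because $\pow X$ and $Q$ embed into $Q^X$, as a
group and a ring embed into their group ring.

The ingredients have precedents. For singletons, the identity above
is~\cite[Lemma~3.5(1)]{CDS20}, and the reading of relational laws as
laws of $\pow X$ is used in~\cite[Section~8]{CDS20} and~\cite{FJSZ21}.
The $\delta^a_A$ are the pure tensors under the standard isomorphism
$\pow X\otimes Q\cong Q^X$ of sup-lattices~\cite{JT84}. That laws
without repeated variables survive the passage to powersets and
completions goes back to Gautam~\cite{Gau57} and to Bleicher and
Schneider~\cite{BS66}. Closest to our converse is an argument of
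Harding, Walker and Walker~\cite[Section~4]{HWW18}, who transfer
equations from lattice-valued convolution algebras to $\pow X$ along
an embedding. Our contribution is to combine these ideas into a proof
of the whole correspondence. None of the results cited is assumed.

Section~\ref{S:summary} fixes the definitions.
Section~\ref{S:deltas} contains the only lemma, and
Section~\ref{S:correspondence} the proof of the correspondence
(Theorem~\ref{T:main}). Section~\ref{S:further}, on which that proof
does not depend, treats other laws and weaker assumptions.


\section{Interchange Structures: a Summary}\label{S:summary}

The notions in this section are those of~\cite{CDS20}. Throughout,
$\circ$ stands for either of the symbols $\cdot$ and $\pc$, and we fix
the following data.
\begin{itemize}
\item A set $X$ with two ternary relations $R$, $S$ and a subset $E$.
\item A \emph{bi-prequantale} $Q$ with an element $1$. That is, $Q$ is
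  a complete lattice with binary operations $\cdot$ and $\pc$ that
  preserve all sups in each argument. In particular,
  $0\circ a=0=a\circ 0$ for the least element $0$.
\end{itemize}
We do not assume that $E$ or $1$ satisfies any unit law.

\begin{definition}\label{D:quantale}
  $Q$ is an \emph{interchange quantale} if it satisfies the laws
  \begin{equation}\label{eq:laws}
    (a\circ b)\circ c=a\circ(b\circ c),\qquad
    1\circ a=a=a\circ 1,\qquad
    (a\pc b)\cdot(c\pc d)\le(a\cdot c)\pc(b\cdot d).\tag{L}
  \end{equation}
\end{definition}

\begin{definition}\label{D:monoid}
  $X$ is a \emph{relational interchange monoid} if, for $T\in\{R,S\}$
  and all $t,u,v,w,x\in X$,
  \begin{gather*}
    (\exists y.\ T^y_{uv}\wedge T^x_{yw})\Leftrightarrow
    (\exists y.\ T^x_{uy}\wedge T^y_{vw}),\\
    (\exists e\in E.\ T^x_{eu})\Leftrightarrow x=u\Leftrightarrow
    (\exists e\in E.\ T^x_{ue}),\\
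    (\exists y,z.\ S^y_{tu}\wedge R^x_{yz}\wedge S^z_{vw})\Rightarrow
    (\exists y,z.\ R^y_{tv}\wedge S^x_{yz}\wedge R^z_{uw}).
  \end{gather*}
\end{definition}

As usual~\cite{JT51}, the relations define operations on $\pow X$:
\begin{equation*}
  A\cdot B=\{x\mid\exists y\in A,z\in B.\ R^x_{yz}\},\qquad
  A\pc B=\{x\mid\exists y\in A,z\in B.\ S^x_{yz}\}.
\end{equation*}
We order $\pow X$ by inclusion, interpret the constant $1$ by $E$, and
often write $x$ for $\{x\}$. In this notation the three lines of
Definition~\ref{D:monoid} read
\begin{equation*}
  (u\circ v)\circ w=u\circ(v\circ w),\qquad
  E\circ u=\{u\}=u\circ E,\qquad
  (t\pc u)\cdot(v\pc w)\subseteq(t\cdot v)\pc(u\cdot w).
\end{equation*}
Thus $X$ is a relational interchange monoid if and only if
\emph{the laws \eqref{eq:laws} hold in $\pow X$ when the variables
  range over singletons}.

Finally, the \emph{convolution algebra} $Q^X$ consists of the
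functions $X\to Q$, with pointwise order and sups, and with the two
convolutions
\begin{equation*}
  (f\circ g)\,x=\Sup_{y,z:\,x\in y\circ z}f\,y\circ g\,z.
\end{equation*}
Here the constant $1$ is interpreted by the function $\id_E$ that has
value $1$ on $E$ and $0$ elsewhere.


\section{Weighted Subsets}\label{S:deltas}

For $A\subseteq X$ and $a\in Q$ we define $\delta^a_A\in Q^X$ by
\begin{equation*}
  \delta^a_A\,x=
  \begin{cases}
    a,&\text{if }x\in A,\\
    0,&\text{otherwise}.
  \end{cases}
\end{equation*}
This is monotone in $A$ and in $a$. Moreover $\id_E=\delta^1_E$, and
$f=\Sup_{x\in X}\delta^{f\,x}_x$ for every $f\in Q^X$.

\begin{lemma}\label{L:delta}~
  \begin{enumerate}
  \item Both convolutions preserve sups in each argument.
  \item $\delta^a_A\circ\delta^b_B=\delta^{a\circ b}_{A\circ B}$ for
    all $A,B\subseteq X$ and $a,b\in Q$.
  \end{enumerate}
\end{lemma}
\begin{proof}
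  For (1), we exchange two sups,
  \begin{equation*}
    \Big(\big(\Sup_i f_i\big)\circ g\Big)\,x
    =\Sup_{y,z:\,x\in y\circ z}\ \Sup_i\,(f_i\,y\circ g\,z)
    =\Sup_i\,(f_i\circ g)\,x,
  \end{equation*}
  and symmetrically in the second argument. For (2), the term
  $\delta^a_A\,y\circ\delta^b_B\,z$ equals $a\circ b$ if
  $(y,z)\in A\times B$, and $0$ otherwise. The convolution at $x$
  involves a pair from $A\times B$ exactly when $x\in A\circ B$.
\end{proof}

\begin{example}
  Let $X$ be the set of words over an alphabet, with concatenation and
  shuffle. For distinct letters $p$ and $q$ we get
  $\delta^a_p\pc\delta^b_q=\delta^{a\pc b}_{\{pq,qp\}}$. Deltas at
  points are therefore not closed under convolution. It is the passage
  to subsets that allows Lemma~\ref{L:delta}(2) to be iterated.\qed
\end{example}


\section{The Correspondence for Interchange
  Quantales}\label{S:correspondence}

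\begin{theorem}[{\cite[Theorem~5.6]{CDS20}}]\label{T:main}~
  \begin{enumerate}
  \item $Q^X$ is an interchange quantale whenever $Q$ is one and $X$
    is a relational interchange monoid.
  \item $X$ is a relational interchange monoid whenever $Q^X$ is an
    interchange quantale and $1\neq 0$ in $Q$.
  \item $Q$ is an interchange quantale whenever $Q^X$ is one and
    $E\neq\emptyset$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For (1), $Q^X$ is a bi-prequantale by Lemma~\ref{L:delta}(1). Take
  any law in \eqref{eq:laws}, with $n$ variables, and let $\sigma$ be
  either of its sides. Each of the $n$ variables occurs exactly once
  in $\sigma$, so $\sigma$ preserves sups in each variable. We write
  each $f_i\in Q^X$ as a sup of deltas and then apply
  Lemma~\ref{L:delta}(2), with $\id_E=\delta^1_E$:
  \begin{equation}\label{eq:expand}
    \sigma(f_1,\dots,f_n)
    =\Sup_{x_1,\dots,x_n\in X}
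      \sigma\big(\delta^{f_1x_1}_{x_1},\dots,\delta^{f_nx_n}_{x_n}\big)
    =\Sup_{x_1,\dots,x_n\in X}
      \delta^{\sigma(f_1x_1,\dots,f_nx_n)}_{\sigma(x_1,\dots,x_n)}.
    \tag{$\ast$}
  \end{equation}
  Now compare the two sides of the law term by term. The superscripts
  satisfy the law because $Q$ does, and the subscripts because $X$
  does. As $\delta$ is monotone, the law holds in $Q^X$.

  For (2) and (3), let $Q^X$ be an interchange quantale. If
  $X=\emptyset$, then (2) is trivial and (3) does not apply. If
  $Q=\{0\}$, then (3) is trivial and (2) does not apply. So let
  $X\neq\emptyset$ and $Q\neq\{0\}$. For all $x\in X$ and $a\neq0$,
  the unit laws of $Q^X$ and Lemma~\ref{L:delta}(2) give
  \begin{equation*}
    \delta^{1\circ a}_{E\circ x}=\delta^a_x=\delta^{a\circ 1}_{x\circ E}.
  \end{equation*}
  A nonzero delta determines its subscript, as its support, and its
  superscript, as its value there. Hence $E\circ x=\{x\}=x\circ E$ and
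  $1\circ a=a=a\circ 1$. In particular $1\neq0$ and $E\neq\emptyset$,
  so that the maps
  \begin{equation*}
    \pow X\to Q^X,\quad A\mapsto\delta^1_A
    \qquad\text{and}\qquad
    Q\to Q^X,\quad a\mapsto\delta^a_E
  \end{equation*}
  preserve and reflect the order. They send $E$ and $1$, respectively,
  to $\id_E$. They preserve both compositions by
  Lemma~\ref{L:delta}(2), since $1\circ1=1$ and $E\circ E=E$. Thus
  $\pow X$ and $Q$ are isomorphic to ordered subalgebras of $Q^X$, and
  they inherit \eqref{eq:laws} from it.
\end{proof}

The proof remains the same when $a\pc b=b\pc a$ is added to
\eqref{eq:laws}, which gives the correspondence for concurrent
quantales. Each law is lifted independently of the others, so (1) also
holds when the unit laws are omitted.


\section{Other Laws and Weaker Assumptions}\label{S:further}

The original proof yields, along the way, correspondences for single
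laws in the absence of units. These follow from \eqref{eq:expand} as
well. Call an inequality $\sigma\le\tau$ between terms in $\cdot$,
$\pc$ and $1$ \emph{linear} if each of its variables occurs exactly
once on each side. It \emph{holds in $X$} if it holds for singletons
in $\pow X$. The term $\sigma$ \emph{vanishes} in $Q$ if all its values
are $0$, and in $X$ if all its values on singletons are empty.

\begin{proposition}\label{P:linear}
  A linear inequality $\sigma\le\tau$ holds in $Q^X$ if and only if it
  holds in both $X$ and $Q$, or $\sigma$ vanishes in one of them.
\end{proposition}
\begin{proof}
  By Lemma~\ref{L:delta}(2), the instances of $\sigma\le\tau$ at
  deltas of points are
  \begin{equation*}
    \delta^{\sigma(\vec a)}_{\sigma(\vec x)}\le
    \delta^{\tau(\vec a)}_{\tau(\vec x)}
    \qquad(\vec x\in X^n,\ \vec a\in Q^n),
  \end{equation*}
  and by \eqref{eq:expand} they imply all other instances. They hold
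  under either of the stated conditions. Conversely, suppose they hold
  and $\sigma$ vanishes in neither structure. Fixing $\vec a$ with
  $\sigma(\vec a)\neq0$ and comparing supports gives
  $\sigma(\vec x)\subseteq\tau(\vec x)$ for all $\vec x$. Fixing
  $\vec x$ with $\sigma(\vec x)\neq\emptyset$ and evaluating at a
  point of that set gives $\sigma(\vec a)\le\tau(\vec a)$ for all
  $\vec a$.
\end{proof}

All seven interchange laws of~\cite{CDS20} are linear, as are
commutativity and the two halves of associativity. The nondegeneracy
conditions used there say that the left-hand sides of these laws do
not vanish.

Next, Theorem~\ref{T:main} takes the unit of $Q^X$ to be of the form
$\id_E$, as in~\cite{CDS20}. This loses no generality.

\begin{proposition}\label{P:unit}
  Every two-sided unit $u$ of a convolution on $Q^X$ equals
  $\delta^1_E$ for some choice of $E\subseteq X$ and $1\in Q$.
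\end{proposition}
\begin{proof}
  We may assume $X\neq\emptyset$ and $Q\neq\{0\}$, as $Q^X$ is a
  singleton otherwise. Evaluating $u\circ\delta^a_x=\delta^a_x$ at $y$
  gives
  \begin{equation*}
    \Big(\Sup\{u\,e\mid y\in e\circ x\}\Big)\circ a=\delta^a_x\,y.
  \end{equation*}
  The case $y=x$ shows that $\circ$ has a left unit in $Q$. By
  symmetry it has a right unit, and hence a two-sided unit $1\neq0$.
  Let $E=\{e\mid u\,e\neq0\}$. For $a=1$, the left-hand side is
  nonzero if and only if $y\in E\circ x$, and the right-hand side if
  and only if $y=x$. So $E\circ x=\{x\}$, and symmetrically
  $x\circ E=\{x\}$. Then $\delta^1_E$ is a unit by \eqref{eq:expand},
  and therefore equal to $u$.
\end{proof}

Finally, parts (2) and (3) of Theorem~\ref{T:main}, with unit $\id_E$,
remain true if $Q$ is merely a complete lattice with two binary
operations. In the nontrivial case $X\circ X\neq\emptyset$, since a
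convolution that is constantly $0$ has no unit. Evaluating
$0\circ\delta^a_X=0=\delta^a_X\circ0$ at a point of $X\circ X$ gives
$0\circ a=0=a\circ0$, which is all that Lemma~\ref{L:delta}(2) needs.
The embedding $a\mapsto\delta^a_E$ preserves sups, so $Q$ inherits
sup-preservation from $Q^X$ together with \eqref{eq:laws}.


\section{Conclusion}\label{S:conclusion}

The correspondence between $X$, $Q$ and $Q^X$ comes down to the
homomorphism $\delta:\pow X\times Q\to Q^X$. Its image generates $Q^X$
under sups, and in the nontrivial unital case its restrictions to
$\pow X\times\{1\}$ and $\{E\}\times Q$ are embeddings. All that is
used about associativity and interchange is that each variable occurs
once on each side. Further laws of this shape can therefore be added
without further proof.


\end{document}
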